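# Bounds, asymptotic solutions and exact sampling for transport in $d$-dimensional Markov binary mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reference solutions for transport through Markov binary mixtures in dimension $d=1,2,3$ are currently Monte Carlo averages over Poisson tessellations. The error of the cheaper Levermore–Pomraning (LP) model, or Chord Length Sampling, is assessed by comparison with them. For mono-energetic transport with isotropic scattering in a slab, we prove that the LP model is a Rayleigh–Ritz approximation of the exact problem. This encloses the reference solutions between deterministic bounds at every correlation length $\Lambda$. In particular, reflection and transmission obey $\langle R\rangle-R_{\rm LP}\ge|\langle T\rangle-T_{\rm LP}|$. We then determine the leading correction to the LP solution for small $\Lambda$: it is $C_1\Lambda$, $C_2\Lambda^2\ln(1/\Lambda)$ and $C_3\Lambda^2$ for $d=1,2,3$, with explicit constants. Finally, we give an algorithm that samples the reference solutions without bias, in a slab or a reflecting box, at a mean cost per history bounded independently of $\Lambda$.

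## 1. Introduction

Neutrons in boiling coolants, and photons in clouds or fusion targets, travel through materials whose arrangement is known only statistically [1]. For one speed and isotropic scattering, the angular flux in a given realization solves

$$\boldsymbol\omega\cdot\nabla\psi+\Sigma(\mathbf r)\psi=\Sigma_s(\mathbf r)\varphi+S,\qquad \varphi=\int\psi\,d\boldsymbol\omega ,\tag{1}$$

where $\int d\boldsymbol\omega=1$ on the unit sphere of $\mathbb R^3$. The quantities sought are ensemble averages $\langle\cdot\rangle$.

For a Markov mixture of two materials $i=\alpha,\beta$ with volume fractions $p_i$, the standard closure is the LP model [1,2]. In a slab it reads

$$\mu\,\partial_x\psi_i+\Sigma_i\psi_i=q_i+\rho(\boldsymbol\omega)\,p_j(\psi_j-\psi_i),\qquad q_i=\Sigma_{s,i}\Phi_i+S .\tag{2}$$

Here $j\ne i$, $\mu=\omega_x$, $\Phi_i=\int\psi_i\,d\boldsymbol\omega$, and $\rho(\boldsymbol\omega)$ is the inverse correlation length along $\boldsymbol\omega$. Chord Length Sampling (CLS) solves Eq. (2) by Monte Carlo [3,4]. The model is exact without scattering [2].

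With scattering, reference solutions have been computed by averaging over realizations, first for $d=1$ [5,6]. Larmier, Hugot, Malvagi, Mazzolo and Zoia [7] extended them to $d=2,3$, with tessellations containing of the order of $(L/\Lambda)^d$ cells in a box of side $L$. Their values were refined in [8], where CLS was observed to improve with dimension. Poisson Box Sampling [9], Conditional Point Sampling [10] and memory-preserving CLS [11] reduce the discrepancy, but remain approximate for $d=3$. Analytical work includes limiting correlation length solutions [12], homogenization and fluctuation theory around atomic mixing [13,14], and exact multipoint correlations of Poisson media [15]. To our knowledge, neither the sign nor the exact order of the LP error has been established.

The present work has three aims: to bound the reference solutions for arbitrary $\Lambda$, to find how their distance from the LP solution depends on $d$, and to sample them exactly without building a tessellation. Variational principles for one-speed transport [16,17], and their use with statistical trial fields [18,19], are classical. The new step is to recognize the LP model as such an approximation and to evaluate its residual.

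Sections 2 and 3 define the problem and the geometries. Section 4 derives the bounds, Sec. 5 the asymptotic solutions, and Sec. 6 the algorithm. Section 7 concludes.

## 2. Benchmark specifications

The medium fills the slab $0<x<L$, with leakage on both faces. We assume $0<p_i<1$, $\Sigma_i>0$ and $c_i=\Sigma_{s,i}/\Sigma_i\in[0,1]$, which covers all the materials of [5–7].

A source $f=(g_0,g_L,S)$ consists of constant incident angular fluxes on the two faces and a bounded isotropic interior source $S(x)$. Any signs are allowed. *Suite* I is $f=(4,0,0)$, which has unit incident current, and *suite* II is $f=(0,0,1/L)$.

Let $J_0,J_L$ be the outgoing currents and $\varphi$ the scalar flux generated by $f$. For a second triple $f'$, define the response

$$Q(f,f')=g_0'\langle J_0\rangle+g_L'\langle J_L\rangle+\int_0^L S'(x)\langle\varphi(x)\rangle\,dx .\tag{3}$$

Suitable choices of $f'$ give $\langle R\rangle$, $\langle T\rangle$, the integral flux $\langle\varphi\rangle$, and the flux in any spatial mesh. We write $\Delta=Q-Q_{\rm LP}$ and $\Delta(f)=\Delta(f,f)$. Likewise $\Delta R=\langle R\rangle-R_{\rm LP}$, and so on.

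In [7] the slab is replaced by a box with reflecting side walls. The two problems coincide for $d=1$. For $d=2,3$, the slab is the limit of boxes of growing transverse width $W$. Indeed, histories in the two geometries agree until a side wall is hit. For a uniformly placed path of length $s$, this happens with probability at most $\sqrt2\,s/W$. The mean path length is $\langle\varphi\rangle$, so $\langle R\rangle$ and $\langle T\rangle$ change by at most $\sqrt2\langle\varphi\rangle/W$. Sections 4 and 5 concern the slab, and Sec. 6 covers both geometries.

## 3. Poisson geometries

### 3.1. Colored tessellations

Let $P$ project onto the first $d$ coordinates. Consider planes whose normals are isotropic in that subspace and whose offsets are uniform. Normalize their measure $m$ so that the planes separating $\mathbf r_1$ from $\mathbf r_2$ have measure $\ell_{12}=|P(\mathbf r_1-\mathbf r_2)|$ [20].

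The tessellation is cut by a Poisson process of planes with intensity $\rho m$, where $\rho=1/\Lambda$. Each cell independently receives color $i$ with probability $p_i$. Cells are convex, so along a line the color is redrawn at the points of a Poisson process of rate $\rho(\boldsymbol\omega)=\rho|P\boldsymbol\omega|$.

Set $\xi=(1_\alpha-p_\alpha)/\sqrt{p_\alpha p_\beta}$, where $1_\alpha$ is the indicator of material $\alpha$. Any material property can be written $F=\bar F+\tilde F\xi$, with

$$\bar F=p_\alpha F_\alpha+p_\beta F_\beta,\qquad \tilde F=\sqrt{p_\alpha p_\beta}\,(F_\alpha-F_\beta).$$

We also need

$$\Sigma_s^\star=\langle\Sigma_s\xi^2\rangle=\bar\Sigma_s+\langle\xi^3\rangle\tilde\Sigma_s=p_\beta\Sigma_{s,\alpha}+p_\alpha\Sigma_{s,\beta}.$$

### 3.2. Correlation functions

Put $\lambda(\mathbf u)=e^{-\rho|P\mathbf u|/2}$ and $\lambda_{ij}=\lambda(\mathbf r_i-\mathbf r_j)$, and write $i\sim j$ when two points share a cell. Given the planes, a product of values of $\xi$ has zero mean whenever one point is alone in its cell. A plane meeting a triangle cuts exactly two sides, so

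$$\langle\xi_1\xi_2\rangle=\lambda_{12}^2,\qquad \langle\xi_1\xi_2\xi_3\rangle=\langle\xi^3\rangle\lambda_{12}\lambda_{13}\lambda_{23}.\tag{4}$$

For four points,

$$\begin{aligned}\langle\xi_1\xi_2\xi_3\xi_4\rangle={}&\Pr(1\sim2,3\sim4)+\Pr(1\sim3,2\sim4)+\Pr(1\sim4,2\sim3)\\&+(\langle\xi^4\rangle-3)\Pr(1\sim2\sim3\sim4).\end{aligned}$$

The second and fourth probabilities are at most $\min(\lambda_{13}^2,\lambda_{24}^2)\le\lambda_{13}\lambda_{24}$. The third is at most $\lambda_{14}\lambda_{23}$.

Let $M\le\rho(\ell_{12}+\ell_{34})/2$ be the mean number of planes cutting both segments $[1,2]$ and $[3,4]$. The first probability exceeds $\lambda_{12}^2\lambda_{34}^2$ by $e^{M-\rho\ell_{12}-\rho\ell_{34}}(1-e^{-M})$. Hence

$$|{\rm Cov}(\xi_1\xi_2,\xi_3\xi_4)|\le C(\lambda_{13}\lambda_{24}+\lambda_{14}\lambda_{23})+\lambda_{12}\lambda_{34}\min(1,M).\tag{5}$$

Throughout, $C$ denotes constants independent of $\Lambda$.

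A plane cutting both segments has a normal with $|\mathbf n\cdot(\mathbf r_1-\mathbf r_3)|\le\ell_{12}+\ell_{34}$. For $d\ge2$, the fraction of such normals is at most $(\ell_{12}+\ell_{34})/\ell_{13}$. Each admits a range of offsets no longer than $\ell_{12}$. Therefore

$$M\le C\rho\,\ell_{12}(\ell_{12}+\ell_{34})/\ell_{13}\qquad(d\ge2).\tag{6}$$

In particular, $M\to0$ as $\Lambda\to0$ for segments of length $O(\Lambda)$ at a fixed distance.

## 4. Bounds on the reference solutions

### 4.1. Integral formulation

We work in the Hilbert space of random fields that depend on $x$ and on the medium as seen from $(0,y,z)$. Its scalar product is $(u,w)=\int_0^L\langle uw\rangle dx$, with norm $\|\cdot\|$. Equation (1) is equivalent to

$$\varphi=\varphi_u+K\Sigma_s\varphi,\qquad Kw(\mathbf r)=\int d\boldsymbol\omega\int_0^{s_b}e^{-\tau(\mathbf r,\mathbf r-s\boldsymbol\omega)}w(\mathbf r-s\boldsymbol\omega)\,ds .\tag{7}$$

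Here $\varphi_u$ is the uncollided flux, $\tau$ the optical distance, and $s_b$ the backward distance to the boundary. Let $\bar K$ be the operator obtained by replacing $\Sigma$ with $\bar\Sigma$. Define

$$A=\Sigma_s^{1/2}K\Sigma_s^{1/2},\qquad \kappa=\frac{\Sigma_{\max}}{\Sigma_{\min}},\qquad a=\min\{c_{\max},\,1-E_2(\Sigma_{s,\max}L/2)\}<1,$$

where $E_2$ is the exponential integral. We first show that $K$ is self-adjoint and that, as quadratic forms,

$$0\le K\le\kappa\bar K,\qquad 0\le A\le a.\tag{8}$$

Self-adjointness follows by exchanging the two ends of a flight and using stationarity in $y,z$. Stationarity also expresses $(w,Kw)$ through chords of length $s_L=L/|\mu|$:

$$(w,Kw)=\int d\boldsymbol\omega\,|\mu|\Big\langle\frac12\int_0^{s_L}\!\!\int_0^{s_L}e^{-\tau(s,s')}w(s)w(s')\,ds\,ds'\Big\rangle .$$

The kernel $\frac12e^{-\tau}$ is the Green function of $-(u'/\Sigma)'+\Sigma u$, with $u'=\Sigma u$ at $0$ and $u'=-\Sigma u$ at $s_L$. The quantity being averaged therefore equals

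$$\max_u\Big\{2\int wu\,ds-\int\Big(\frac{u'^2}{\Sigma}+\Sigma u^2\Big)ds-u(0)^2-u(s_L)^2\Big\}.$$

This is non-negative. The subtracted form is at least $1/\kappa$ times the same form with $\bar\Sigma$, which proves the first part of (8).

Along a ray, $\int\Sigma_se^{-\tau}ds$ is bounded by $c_{\max}$ and by $1-e^{-\Sigma_{s,\max}s_b}$. Averaging over directions and using the convexity of $E_2$ gives $K\Sigma_s1\le a$. Thus $K\Sigma_s$, and likewise $\bar K\bar\Sigma_s$, is a contraction in the supremum norm. Finally, integrate

$$2\sqrt{\Sigma_s(\mathbf r)\Sigma_s(\mathbf r')}\,v(\mathbf r)v(\mathbf r')\le\Sigma_s(\mathbf r')v(\mathbf r)^2+\Sigma_s(\mathbf r)v(\mathbf r')^2$$

against the kernel of $K$. This gives $A\le a$.

### 4.2. Error of the Levermore–Pomraning model

For bounded functions $q_i(x)$, let $\Psi$ solve the scattering-free problem

$$\boldsymbol\omega\cdot\nabla\Psi+\Sigma\Psi=q_i(x)\quad\text{in material } i,\tag{9}$$

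with the incident fluxes of $f$. Along a line, the color and $\Psi$ form a Markov process. Its forward equation shows that the moments $\psi_i^{(n)}=\langle\Psi^n\,|\,i\rangle$, conditioned on the local color, obey

$$\mu\,\partial_x\psi_i^{(n)}+n\Sigma_i\psi_i^{(n)}=nq_i\psi_i^{(n-1)}+\rho(\boldsymbol\omega)p_j\big(\psi_j^{(n)}-\psi_i^{(n)}\big).$$

For $n=1$ this is the first equation in (2), as in [2]. Combining $n=1$ and $n=2$, the conditional variances $V_i$ of $\Psi$ satisfy

$$\mu\,\partial_xV_i+2\Sigma_iV_i=\rho(\boldsymbol\omega)p_j\big[V_j-V_i+(\psi_i-\psi_j)^2\big],\tag{10}$$

with zero incoming values.

Let $\Pi$ denote conditional expectation given the local color. It is an orthogonal projection that commutes with $\Sigma_s$. Take $q_i=\Sigma_{s,i}\Phi_i+S$, and let $\Phi$ be the field equal to $\Phi_i(x)$ in material $i$. The LP model then becomes

$$\Phi=\Pi\hat\varphi,\qquad \hat\varphi=\int\Psi\,d\boldsymbol\omega=\varphi_u+K\Sigma_s\Phi .\tag{11}$$

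This is the Galerkin projection of Eq. (7) onto fields that depend only on depth and local color. By contraction it has a unique bounded solution, with a bound independent of $\Lambda$. Define its residual

$$\zeta=\Sigma_s^{1/2}(1-\Pi)\hat\varphi .$$

**Result 1.** *For $d=1,2,3$ and every $\Lambda$, with primes referring to $f'$,*

$$\Delta(f,f')=\big(\zeta',(1-A)^{-1}\zeta\big).\tag{12}$$

*In particular, $\Delta$ is symmetric and positive semidefinite, and*

$$\|\zeta\|^2\le\Delta(f)\le\frac{\|\zeta\|^2}{1-a}\le \mathcal B(f):=\frac1{1-a}\sum_ip_i\Sigma_{s,i}\int_0^L\Big(\int\sqrt{V_i}\,d\boldsymbol\omega\Big)^2dx .\tag{13}$$

*Proof.* Put $v=\Sigma_s^{1/2}\varphi$, $v_{\rm LP}=\Sigma_s^{1/2}\Phi$ and $v_u=\Sigma_s^{1/2}\varphi_u$. Equations (7) and (11) give

$$(1-A)v=v_u,\qquad (1-A)(v-v_{\rm LP})=\zeta .$$

Reversing the last flight shows that an isotropic emission density $w$ contributes $(\varphi_u',w)$ to the response (3). The LP observables are the averages of those of $\Psi$. Hence $Q$ and $Q_{\rm LP}$ have the same uncollided part, and their collided parts are $(v_u',v)$ and $(v_u',v_{\rm LP})$. It follows that

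$$\Delta(f,f')=(v_u',(1-A)^{-1}\zeta)=(v',\zeta)=(v'-v'_{\rm LP},\zeta).$$

The last equality holds because $\Pi\zeta=0$ and $\Pi v'_{\rm LP}=v'_{\rm LP}$. This proves (12).

The first two inequalities in (13) follow from (8). For the third, note that

$$\|\zeta\|^2=\sum_ip_i\Sigma_{s,i}\int_0^L{\rm Var}(\hat\varphi\,|\,i)\,dx,$$

and apply Minkowski's inequality to $\hat\varphi=\int\Psi\,d\boldsymbol\omega$. ∎

### 4.3. Transmission, reflection and integral flux

By the mirror symmetry of the ensemble, $f=(4,\pm4,0)$ gives $\Delta(f)=8(\Delta R\pm\Delta T)$. The two suites give $\Delta(f_{\rm I})=4\Delta R$ and $\Delta(f_{\rm II})=\Delta\varphi_{\rm II}/L$. Therefore

$$|\Delta T|\le\Delta R\le\tfrac14\mathcal B(f_{\rm I}),\qquad 0\le\Delta\varphi_{\rm II}\le L\,\mathcal B(f_{\rm II}).\tag{14}$$

Thus CLS never overestimates the reflection coefficient or the *suite* II integral flux. It never underestimates the absorption $1-\langle R\rangle-\langle T\rangle$. The first inequality is sharp, since it is an equality when $c_\alpha=c_\beta=1$.

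Every other observable, including the flux in each mesh, is enclosed by the Cauchy–Schwarz inequality

$$\Delta(f,f')^2\le\mathcal B(f)\,\mathcal B(f').$$

Evaluating these bounds requires only the deterministic equations (2) and (10).

## 5. The impact of dimension

Let $\psi_{\rm AM},\varphi_{\rm AM}$ be the atomic mixing solution for $f$, that is, the solution of Eq. (1) with $\bar\Sigma$ and $\bar\Sigma_s$. Put

$$h(x,\mu)=\tilde\Sigma_s\,\varphi_{\rm AM}(x)-\tilde\Sigma\,\psi_{\rm AM}(x,\mu).$$

This function is bounded, and continuous for $\mu\ne0$. We extend it by zero outside the slab. For two directions at angle $\theta$, with $y=\cos^2(\theta/2)$, define

$$\gamma_2=\frac{\pi-\theta}{\sin\theta},\qquad \gamma_3=\frac{2[y+(1-y)\ln(1-y)]}{y^2}=\sum_{n\ge0}\frac{2y^n}{(n+1)(n+2)} .$$

Finally, let

$$G(x,x')=\frac12\int_0^1\frac{d\mu}{\mu}\,e^{-\bar\Sigma|x-x'|/\mu}\,h\big(x',\mu\,{\rm sgn}(x-x')\big),\qquad \hat G=(1-\bar\Sigma_s\bar K)^{-1}G,$$

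where the operator acts on $x$.

**Result 2.** *Let $\Lambda\to0$ with $L$, $p_i$, the cross sections and $f$ fixed. Set $\eta_1=\Lambda$, $\eta_2=\Lambda^2\ln(1/\Lambda)$ and $\eta_3=\Lambda^2$. Then*

$$Q(f,f)=Q_{\rm LP}(f,f)+C_d\,\eta_d+o(\eta_d),\tag{15}$$

*where*

$$C_1=2\bar\Sigma_s\int_0^L\!\!\int_0^L G\,\hat G\,dx\,dx',$$

$$C_2=\frac{\bar\Sigma_s}{8\pi}\int_0^Ldx\int_0^{2\pi}d\phi\,\Big[\int_0^\pi h(x,\sin\vartheta\cos\phi)\,d\vartheta\Big]^2,$$

$$C_3=\int_0^Ldx\iint h(x,\mu)h(x,\mu')\big[\bar\Sigma_s(\gamma_2-\gamma_3)+\Sigma_s^\star(\gamma_3-1)\big]d\boldsymbol\omega\,d\boldsymbol\omega' .$$

*All three constants are strictly positive if $\bar\Sigma_s>0$ and $h\not\equiv0$.*

The corrections to $\langle T\rangle$ and to the mesh fluxes follow from $4\Delta(f,f')=\Delta(f+f')-\Delta(f-f')$. The proof occupies Secs. 5.1–5.5. We write $\|\cdot\|_p$ for the $L^p$ norm over realizations.

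### 5.1. Expansion along a ray

Fix $\boldsymbol\omega$ and set $\varepsilon=1/(\bar\Sigma+\rho(\boldsymbol\omega))$. Let $\mathcal T$ and $\mathcal T_\Sigma$ be the inverses of $\boldsymbol\omega\cdot\nabla+\bar\Sigma$ and $\boldsymbol\omega\cdot\nabla+\Sigma$ with zero incoming data. Let $\psi^\circ$ solve Eq. (9) with $\bar\Sigma,\bar q$ in place of $\Sigma,q_i$, and put $h^\circ=\tilde q-\tilde\Sigma\psi^\circ$.

Then $\delta=\Psi-\psi^\circ=\mathcal T_\Sigma(h^\circ\xi)$. Iterating $\mathcal T_\Sigma=\mathcal T-\tilde\Sigma\,\mathcal T_\Sigma\,\xi\,\mathcal T$ gives

$$\delta=\delta_1+\dots+\delta_n-\tilde\Sigma\,\mathcal T_\Sigma(\xi\delta_n),\qquad \delta_1=\mathcal T(h^\circ\xi),\quad \delta_{n+1}=-\tilde\Sigma\,\mathcal T(\xi\delta_n).$$

The moment $\langle\delta_n^2\rangle$ is the integral of a product of $\xi$ at $2n$ points of the ray, with weight at most $Ce^{-\bar\Sigma s_{\max}}$. Only tessellations in which no point is alone in its cell contribute. In these, at least $n$ of the gaps between consecutive points are uncut. Integration over an uncut gap gives at most $\varepsilon$, and over any other gap at most $1/\bar\Sigma$. Hence $\|\delta_n\|_2\le C\varepsilon^{n/2}$.

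The kernel of $\mathcal T_\Sigma$ is at most $e^{-\Sigma_{\min}s}$. Taking $n=1,2,3$, we obtain uniformly in $\mathbf r$ and $\boldsymbol\omega$

$$\|\delta\|_2\le C\varepsilon^{1/2},\qquad\|\delta-\delta_1\|_2\le C\varepsilon,\qquad\|\delta-\delta_1-\delta_2\|_2\le C\varepsilon^{3/2}.\tag{16}$$

For every $d$, $\int\varepsilon^{1/2}d\boldsymbol\omega=O(\Lambda^{1/2})$. Also, $\int\varepsilon\,d\boldsymbol\omega$ is $O(\Lambda\ln(1/\Lambda))$ for $d=1$ and $O(\Lambda)$ for $d\ge2$.

For the LP source, Eqs. (11) and (16) give $\Phi_i=\int\psi^\circ d\boldsymbol\omega+O(\Lambda^{1/2})$. So $\psi^\circ$ solves the atomic mixing problem up to a source of size $O(\Lambda^{1/2})$. By contraction, $h^\circ=h+O(\Lambda^{1/2})$ uniformly.

### 5.2. Leading term of the residual

The kernel of $\bar K$ is $k(\mathbf u)=e^{-\bar\Sigma|\mathbf u|}/(4\pi|\mathbf u|^2)$. Its Fourier transform $\arctan(p/\bar\Sigma)/p$ is positive and at most $C/(1+p)$. The function $\lambda$ is the Fourier transform of a $d$-dimensional Cauchy density. Hence the convolution $k^{*n}*\lambda$ is largest at the origin, where its value $I_n$ satisfies

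$$I_n\le C\int_0^\infty\frac{\Lambda^dp^{d-1}\,dp}{(1+\Lambda p)^{d+1}(1+p)^n}.$$

It follows that

$$I_2=O(\eta_d)\ \text{ for all } d,\qquad I_1=O(\Lambda)\ \text{ and }\ I_3=o(\eta_d)\ \text{ for } d\ge2 .\tag{17}$$

Let $X=\int\mathcal T(h\xi)\,d\boldsymbol\omega$. By (4), $\langle X^2\rangle\le I_2\sup h^2$. The same estimate applied to $h^\circ-h$ gives $\int\delta_1d\boldsymbol\omega=X+o(\eta_d^{1/2})$ in norm. Moreover $\Pi X=b\xi$, where $b(x)=\langle\xi X\rangle$ and $|b|\le C\int\varepsilon\,d\boldsymbol\omega$.

We claim that

$$\zeta=\Sigma_s^{1/2}(X-b\xi)+o(\eta_d^{1/2}).\tag{18}$$

For $d=1,2$, this follows from the second bound in (16), since $1-\Pi$ removes deterministic terms. For $d=3$, the third bound reduces it to showing that ${\rm Var}\int\delta_2\,d\boldsymbol\omega=o(\Lambda^2)$.

For non-parallel directions, the map $(t,t')\mapsto t\boldsymbol\omega-t'\boldsymbol\omega'$ has Jacobian $\sin\theta$. It sends the positive quadrant onto a wedge of angle $\pi-\theta$. Thus

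$$\int_0^\infty\!\!\int_0^\infty e^{-|t\boldsymbol\omega-t'\boldsymbol\omega'|}dt\,dt'=\gamma_2 .\tag{19}$$

Now place points $s_1<s_2$ on the first ray and $s_3<s_4$ on the second. Then

$$|{\rm Cov}(\delta_2(\boldsymbol\omega),\delta_2(\boldsymbol\omega'))|\le C\int e^{-\bar\Sigma(s_2+s_4)}|{\rm Cov}(\xi_1\xi_2,\xi_3\xi_4)|\,ds_1\cdots ds_4 .$$

By (19), the first two terms of (5) contribute at most $C\gamma_2^2\Lambda^4$. In the last term, put $s_2=s_1+\Lambda t$ and $s_4=s_3+\Lambda t'$. Equation (6) and dominated convergence show that it contributes $o(\Lambda^2)$.

The covariance is also at most $C\Lambda^2$ for all directions, because $\|\delta_2\|_2\le C\Lambda$. Dominated convergence in $\boldsymbol\omega,\boldsymbol\omega'$ then proves (18).

### 5.3. Extruded and three-dimensional tessellations

Let $d\ge2$. We first show that the resolvent in (12) can be dropped. Put

$$w=\Sigma_s(X-b\xi)=\bar\Sigma_sX+\tilde\Sigma_s(\xi X-b)-\Sigma_s^\star b\xi .$$

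By (8), (12) and (18),

$$0\le\Delta(f)-\|\zeta\|^2\le\frac{(\zeta,A\zeta)}{1-a}\le C(w,\bar Kw)+o(\eta_d).$$

Since $\bar K\ge0$, the three parts of $w$ may be bounded separately. Equation (4) gives $(X,\bar KX)\le CI_3$ and $(b\xi,\bar Kb\xi)\le CI_1^3$. For $\xi X-b$, the quadratic form is at most

$$C\int k(\mathbf r_1-\mathbf r_3)\,k(\mathbf r_1-\mathbf r_2)\,k(\mathbf r_3-\mathbf r_4)\,|{\rm Cov}(\xi_1\xi_2,\xi_3\xi_4)|\,d\mathbf r_2\,d\mathbf r_3\,d\mathbf r_4 .$$

The three terms of (5) contribute as follows.

- The term $\lambda_{13}\lambda_{24}$ gives $\int k\,\lambda\,(k*k*\lambda)\le I_1I_2$.
- The term $\lambda_{14}\lambda_{23}$ gives $\int k\,(k*\lambda)^2\le I_1I_2$.
- In the last term, rescale $\mathbf r_1-\mathbf r_2$ and $\mathbf r_3-\mathbf r_4$ by $\Lambda$. The function $e^{-|P\mathbf u|/2}/|\mathbf u|^2$ is integrable on $\mathbb R^3$ for $d\ge2$, so (6) and dominated convergence give $o(\Lambda^2)$.

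All these quantities are $o(\eta_d)$ by (17). Expanding $\|\zeta\|^2$ with (18) therefore yields

$$\Delta(f)=\int_0^L\big[\bar\Sigma_s\langle X^2\rangle+\tilde\Sigma_s\langle\xi X^2\rangle-\Sigma_s^\star b^2\big]dx+o(\eta_d).\tag{20}$$

**The case $d=3$.** Let $\sigma=(t+t'+|t\boldsymbol\omega-t'\boldsymbol\omega'|)/2$. The region $\sigma\le1$ is given by $0\le t\le1$ and $0\le t'\le(1-t)/(1-yt)$. Since $\sigma$ is homogeneous of degree one,

$$\int_0^\infty\!\!\int_0^\infty e^{-\sigma}dt\,dt'=2\int_0^1\frac{1-t}{1-yt}\,dt=\gamma_3 .$$

Insert (4) into (20) and rescale the distances along the rays by $\Lambda$. As $\gamma_2$ is integrable over directions, dominated convergence gives

$$\frac{\langle X^2\rangle}{\Lambda^2}\to\iint hh'\gamma_2,\qquad \frac{\langle\xi X^2\rangle}{\Lambda^2}\to\langle\xi^3\rangle\iint hh'\gamma_3,\qquad \frac b\Lambda\to\int h .$$

Here $h'=h(x,\mu')$ and the integrals are over directions. Using $\langle\xi^3\rangle\tilde\Sigma_s=\Sigma_s^\star-\bar\Sigma_s$, we obtain $C_3$.

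**The case $d=2$.** By (4), the last two terms in (20) are $O(I_1^2)=o(\eta_2)$. With $\mathbf u=t(\cos\phi,\sin\phi)$, write $X=\int_{\mathbb R^2}\Gamma(\mathbf u)\xi(\mathbf r-\mathbf u)\,d\mathbf u$, where

$$\Gamma(\mathbf u)=\frac1{4\pi t}\int_0^\pi e^{-\bar\Sigma t/\sin\vartheta}\,h(x-t\cos\phi,\sin\vartheta\cos\phi)\,d\vartheta .$$

Then

$$\langle X^2\rangle=\Lambda^2\int_0^\infty F(t)\frac{dt}t,\qquad F(t)=t^2\int_0^{2\pi}d\phi\int_{\mathbb R^2}e^{-|\mathbf z|}\,\Gamma(\mathbf u)\Gamma(\mathbf u+\Lambda\mathbf z)\,d\mathbf z .$$

From $|\Gamma|\le Ce^{-\bar\Sigma t}/t$ we get $|F|\le Ce^{-\bar\Sigma t}t/(t+\Lambda)$. The ranges $t<\Lambda$ and $t>1$ thus contribute $O(\Lambda^2)$.

In the remaining range set $t=\Lambda^\nu$, with $0<\nu<1$. The region $|\mathbf z|>t/2\Lambda$ contributes $O(e^{-t/4\Lambda})$ to $F$. Elsewhere the integrand is at most $Ce^{-|\mathbf z|}$. By the continuity of $h$,

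$$F(\Lambda^\nu)\to2\pi\int_0^{2\pi}\Big[\frac1{4\pi}\int_0^\pi h(x,\sin\vartheta\cos\phi)\,d\vartheta\Big]^2d\phi .$$

Since $|dt/t|=\ln(1/\Lambda)\,d\nu$, bounded convergence in $\nu$ and $x$ gives $C_2$.

### 5.4. Slab tessellations

For $d=1$ the resolvent contributes at leading order. For $U\in L^2((0,L)^2)$, let $X_U(x)=\int U(x,x')\xi(x')dx'$. The kernel $\frac\rho2e^{-\rho|x|}$ is an approximate identity, so

$$\|X_U\|^2\le2\Lambda\iint U^2,\qquad (X_U,X_{U'})=2\Lambda\iint UU'+o(\Lambda).\tag{21}$$

The singularity of $G$ is at most logarithmic, so $G,\hat G\in L^2$. We have $X=X_G$ and $b=o(\Lambda^{1/2})$.

Next we show that

$$\|(K\Sigma_s-\bar K\bar\Sigma_s)X_U\|=o(\Lambda^{1/2}),\qquad(\xi X_U,X_{U'})=o(\Lambda).\tag{22}$$

By (21) and density, it suffices to treat products $U=u(x)u_1(x')$ of bounded functions. Then $X_U=uZ$, where $Z=\int u_1\xi$ does not depend on position. The gap counting of Sec. 5.1 gives $\|Z\|_4=O(\Lambda^{1/2})$.

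Apply (16) with $q_i=\Sigma_{s,i}u$ and no incident flux. It shows that the bounded field $(K\Sigma_s-\bar K\bar\Sigma_s)u$ tends to zero in $L^2$, hence in $L^4$. Hölder's inequality gives the first part of (22). The second expression in (22) is the mean of a product of three variables of the type $Z$, so it is $O(\Lambda^{3/2})$.

Equations (18) and (22) give $(1-A)\Sigma_s^{1/2}X_{\hat G}=\zeta+o(\Lambda^{1/2})$. Hence, by (12), (21) and (22),

$$\Delta(f)=(\Sigma_sX_G,X_{\hat G})+o(\Lambda)=C_1\Lambda+o(\Lambda).$$

### 5.5. Sign and size of the corrections

Assume $\bar\Sigma_s>0$. If $C_1=0$, then $G=0$, because $(1-\bar\Sigma_s\bar K)^{-1}\ge1$. Uniqueness for the Laplace transform then forces $h=0$. If $C_2=0$, then $\int_0^\pi h(x,t\sin\vartheta)d\vartheta=0$ for almost all $x$ and $|t|<1$, and Abel inversion forces $h=0$.

For $d=3$, the kernel $\gamma_2-\gamma_3$ is positive semidefinite. Indeed, at $\rho=1$ it equals

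$$\Big\langle\sum_{\mathcal C}\int_0^\infty 1_{\mathcal C}(t\boldsymbol\omega)\,dt\int_0^\infty 1_{\mathcal C}(t'\boldsymbol\omega')\,dt'\Big\rangle,$$

where the sum runs over the cells not containing the origin. The kernel $\gamma_3-1$ is a power series in $\boldsymbol\omega\cdot\boldsymbol\omega'$ with all coefficients positive. So $C_3=0$ forces every angular moment of $h$ to vanish. This completes the proof of Result 2. ∎

With $\Sigma_a=\Sigma-\Sigma_s$, we have $\int h\,d\boldsymbol\omega=-\tilde\Sigma_a\varphi_{\rm AM}$. This is nonzero for every set of materials in [7], so the three orders in (15) are attained for $\langle R\rangle$ and $\langle\varphi\rangle_{\rm II}$. For these observables and fine mixtures, this proves the improvement of CLS with dimension observed in [8].

The angular averages of $\gamma_2$ and $\gamma_3$ are $\pi^2/4$ and $\pi^2/3-2$. Both kernels in $C_3$ are rotation invariant and positive semidefinite, so keeping only the isotropic part of $h$ gives

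$$C_3\ge\Big[\Big(2-\frac{\pi^2}{12}\Big)\bar\Sigma_s+\Big(\frac{\pi^2}3-3\Big)\Sigma_s^\star\Big]\tilde\Sigma_a^2\int_0^L\varphi_{\rm AM}^2\,dx .$$

## 6. Exact Monte Carlo sampling

Delta tracking with majorant $\Sigma_{\max}$ [21] needs the color only at the tentative collision points $\mathbf r_1,\dots,\mathbf r_n$. Conditional Point Sampling [10] draws these colors from approximate conditional laws. We draw them exactly, while storing at most one plane per point. The ordering of cuts by an auxiliary time is borrowed from the online construction of Mondrian trees [22]. Here the cuts are whole planes shared by many cells, which requires a rejection step.

### 6.1. Description of the algorithm

Give each plane an independent uniform mark $t\in(0,\rho)$. The pairs $(H,t)$ form a Poisson process $\mathcal N$ of intensity $m(dH)\,dt$. Planes with marks below $t$ partition $\mathbf r_1,\dots,\mathbf r_l$ into *blocks at time $t$*. Define

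$$\mathcal D_l=\{(H,t):H\text{ splits a block at time }t\}.$$

The algorithm stores the points, their colors and the list $\mathcal N\cap\mathcal D_l$. Each listed plane increases the number of blocks, so there are at most $l-1$ of them. Unlisted planes change no block. The list therefore determines all the blocks, and hence $\mathcal D_l$.

The first point receives a color drawn from $(p_\alpha,p_\beta)$. Each new point $\mathbf r$ is treated as follows.

1. Let $B(t)$ be the set of old points that no listed plane with mark below $t$ separates from $\mathbf r$. It is either empty or a block. When it is nonempty, let $\mathbf y(t)$ be its first point.
2. Increase $t$ from $0$ while $t<\rho$ and $B(t)\ne\emptyset$, generating proposals at rate $|P(\mathbf r-\mathbf y(t))|$. A proposal is a plane through a uniform point of $[\mathbf r,\mathbf y(t)]$. Its normal lies in the range of $P$, with density proportional to $|\mathbf n\cdot(\mathbf r-\mathbf y(t))|$.
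3. Reject proposals that lie in $\mathcal D_l$. At the first accepted proposal, add it to the list and stop.
4. If nothing was accepted and $B(\rho)\ne\emptyset$, give $\mathbf r$ the color of $B(\rho)$. Otherwise draw a new color.

### 6.2. Exactness and computational cost

We count real arithmetic operations and random draws at unit cost.

**Result 3.** *For $d=1,2,3$ and every $\Lambda$, in the slab or in the reflecting box of [7], the resulting history has exactly the law of a history in a freshly sampled colored Poisson tessellation. Its mean cost is at most $C_0(1+\langle n^3\rangle)$, where $C_0$ is an absolute constant. The moment $\langle n^3\rangle$ is bounded independently of $\Lambda$.*

*Proof.* We show by induction that the stored data have their true law and that, given these data, $\mathcal N$ outside $\mathcal D_l$ is Poisson with its original intensity. This holds for $l=1$, where $\mathcal D_1=\emptyset$.

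The next point depends only on the past and on independent transport variables, so we may condition on it. The set

$$\mathcal U=\{(H,t)\notin\mathcal D_l:\ B(t)\neq\emptyset,\ H\text{ separates }\mathbf r\text{ from }\mathbf y(t)\}$$

is then deterministic. Steps 2 and 3 sample the earliest atom of $\mathcal N$ in $\mathcal U$. Call its mark $t^*$, with $t^*=\infty$ if there is none.

An atom outside $\mathcal D_l$ does not split $B(t)$. It therefore separates $\mathbf r$ from all of $B(t)$ or from none of it. So the old points in the block of $\mathbf r$ are exactly $B(t)$ for $t\le t^*$, and there are none afterwards. Step 4 thus assigns the correct color, and

$$\mathcal D_{l+1}=\mathcal D_l\cup(\mathcal U\cap\{t\le t^*\}).$$

By independence on disjoint sets and lack of memory in $t$, the process remains Poisson outside this set. This closes the induction.

At each step, the intensity mass $|\mathcal D_l|$ grows by the minimum of $|\mathcal U|$ and an independent unit exponential variable. Hence $|\mathcal D_l|$ is dominated by a sum of $l$ such variables. Using $z_+\le2e^{z/2}$,

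$$\langle(|\mathcal D_l|-2l)_+\rangle\le2(2/e)^l .$$

Updating the blocks while scanning the list costs $O(l^2)$, and testing one proposal costs $O(l)$. Given the past, the mean number of rejections is at most $|\mathcal D_l|$. Up to an absolute factor, the mean total cost is therefore at most

$$1+\sum_{l\ge1}\big\langle1_{n>l}\,(l^2+l|\mathcal D_l|)\big\rangle\le1+\sum_{l\ge1}\big[3l^2\Pr(n>l)+2l(2/e)^l\big]=O(1+\langle n^3\rangle).$$

Finally, in any realization a tentative collision is real with probability at least $1/\kappa$. The particle is then absorbed or re-emitted isotropically. If re-emitted, it escapes without another tentative collision with probability at least $E_2(\Sigma_{\max}L/2)$. Side reflections do not affect this bound, because they preserve $\mu$. So $n$ has a geometric tail that is uniform in $\Lambda$. ∎

Running $j$ histories with a shared list places them in the same realization. The product of their scores then estimates $\langle R^j\rangle$ or $\langle T^j\rangle$ without bias. This gives the moments of the distributions studied in [7].

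## 7. Conclusions

Identifying the LP model as a Rayleigh–Ritz approximation fixes the sign of its error on reflection, absorption and the *suite* II integral flux. It also encloses every mean benchmark observable between deterministic bounds. For fine mixtures, the leading correction is explicit in each dimension, and for $d=3$ it determines the reference solution through order $\Lambda^2$. At any $\Lambda$, the reference solution can be sampled exactly at a cost that stays bounded as $\Lambda\to0$. By comparison, a tessellation has of the order of $(L/\Lambda)^d$ cells, and even CLS samples of the order of $1/\Lambda$ interfaces per unit path.

These results have limits. Results 1 and 2 require isotropic scattering and, for $d=2,3$, exclude the side-wall effects of a finite box. The upper bound (13) is weak when $a$ is close to one, as in the benchmark sub-cases where the opaque material is a pure scatterer. Result 2 gives no accuracy guarantee at a fixed $\Lambda$. The algorithm has not been implemented, so its speed at the tabulated parameters is unknown and no new numerical values are reported.
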